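\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\hO{{\widehat{\mathcal O}}}
\def\hA{{\widehat A}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\fs{{\mathfrak s}}
\def\fsl{{\mathfrak{sl}}}
\def\fsp{{\mathfrak{sp}}}
\def\ot{\otimes}
\def\id{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Endomorphisms of enveloping algebras]{Non-surjective endomorphisms of enveloping algebras of simple Lie algebras}
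\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixmier's endomorphism problem is studied for enveloping algebras. For every complex simple Lie algebra $\fg$ other than $\fsl_2$ and $\fsp_4$, an injective endomorphism of $U(\fg)$ is constructed which fixes the centre and is not surjective. It is shown to induce an injective, non-surjective endomorphism of every infinite-dimensional primitive quotient of $U(\fg)$. All these maps are obtained by Hamiltonian reduction from a single endomorphism of the algebra of differential operators on $SL_2$. The same conclusion is reached for differential operators on any smooth irreducible variety with a non-trivial action of $SL_3$.
\end{abstract}
\maketitle

\section{Introduction}
This article is concerned with the analogue of the Dixmier conjecture for enveloping algebras of simple Lie algebras and for their primitive quotients. All algebras are over $\CC$, and associative algebras and their homomorphisms are unital.

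An algebra is said to have the {\em Dixmier property} if each of its injective endomorphisms is an automorphism; see \cite{BuzIng}, \cite{Hua}. The name refers to the question, asked in \cite{Dix:wey} for $n=1$, whether the Weyl algebra $A_n$ has this property. The question is stably equivalent to the Jacobian conjecture \cite{Tsu}, \cite{BelKon}, and Alp\"oge's counterexample to the latter \cite{Alp} answers it negatively for $n\geq 3$. For $n=2$, the Poisson version was disproved by Long \cite{Lon}. Non-surjective endomorphisms of $A_2$ are constructed by Kuptsov and Khapilov in \cite{KupKha}, where one can also find an account of the examples of Kiselev (the first to be found), Petkov and Maeda. A positive answer for $n=1$ is announced in \cite{Zhe}.

Primitive quotients of the enveloping algebra $U(\fg)$ of a semisimple Lie algebra have been studied alongside the Weyl algebras since \cite{Dix:quo}, and it is natural to ask the same question about them and about $U(\fg)$ itself. The examples above do not answer it. Although many primitive quotients embed in Weyl algebras, an endomorphism of the larger algebra need not preserve the smaller one. Furthermore, enveloping algebras are rigid in other respects \cite{AlePol}, \cite{Tik}, and some close relatives of the Weyl algebras do have the Dixmier property \cite{KitLau}. As far as we know, the question has not been decided for $U(\fg)$, or for its minimal primitive quotients, for any simple $\fg$ of rank at least two.

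We show that the answer is negative for every simple $\fg$ other than $\fsl_2$ and $\fsp_4$, both for $U(\fg)$ and for {\em all} of its infinite-dimensional primitive quotients. The two excluded Lie algebras are not settled here. Each of the remaining ones contains $\fsl_3$, hence also the Lie algebra $\fs=\fsl_2\ltimes\CC^2$, and this is all that the construction requires. In terms of the matrix units of $\fsl_3$, our endomorphism satisfies
$$
E_{13}\longmapsto E_{13}\,(1+E_{13}^2E_{23}).
$$

The idea of sending a generator to a reducible polynomial with generic fibre $\CC^\times$, and then cancelling poles along the two components of its zero fibre, is taken from the rank two examples \cite{Lon}, \cite{KupKha}. The new steps are as follows. We show that, along the zero fibre, an endomorphism of this kind can be made formally conjugate to a change of coordinates. This allows one to lift it from the plane to the non-trivial principal bundle $SL_2\to\CC^2\setminus\{0\}$. We then show that the lift descends to algebras on which $\fs$ acts by inner derivations. The tools used for this, namely the formal stationary phase expansion, quantum Hamiltonian reduction, and the splitting of a Weyl algebra from a localised enveloping algebra (cf.\ \cite{Jos}), are standard. The versions that we need are proven in the text, and none of the earlier counterexamples is assumed.

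In Section~\ref{sec.sl2} we construct the endomorphism of the algebra of differential operators on $SL_2$. In Section~\ref{sec.inner} algebras with a locally finite inner action of $\fs$ are described by two charts and a transition function, and are shown to fail the Dixmier property (Theorem~\ref{thm.main}). Section~\ref{sec.env} contains the applications to enveloping algebras and their prime quotients (Theorem~\ref{thm.env}) and to rings of differential operators.

\section{Differential operators on $SL_2$}\label{sec.sl2}
The aim of this section is to construct an endomorphism of the algebra of differential operators on $SL_2$ which fixes the generator of a one-parameter unipotent subgroup.

\subsection{The bundle $SL_2\to\CC^2\setminus\{0\}$}
We write $\cO(X)$ and $\cD(X)$ for the algebras of regular functions and differential operators on a smooth variety $X$. Let $V=\CC^2$, with coordinates $x,y$, and let
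$$
G=SL_2=\{(x,y,x',y')\;|\; xy'-yx'=1\}, \qquad \delta=x\partial_{x'}+y\partial_{y'}.
$$
For a non-zero $c\in\CC[x,y]$, the open sets on which $c\neq0$ are denoted by $V_c$ and $G_c$. If $c$ is divisible by $x$ or by $y$, then by a {\em fibre coordinate} on $G_c$ we mean $\zeta\in\cO(G_c)$ such that $\delta(\zeta)=1$. The basic examples, on $G_x$ and $G_y$ respectively, are
$$
z=\frac{x'}{x}, \qquad z'=\frac{y'}{y}=z+\epsilon, \qquad \mbox{where}\quad \epsilon=\frac1{xy}.
$$
A fibre coordinate identifies $G_c$ with $V_c\times\CC$. It therefore yields an embedding $\cD(V_c)\to\cD(G_c)$, $d\mapsto d^\zeta$, and a decomposition
$\cD(G_c)=\cD(V_c)^\zeta\ot\CC\langle\zeta,\delta\rangle$,
in which the second factor is a copy of $A_1$. For a vector field $\xi$ and a function $\alpha$ on $V_c$,
\begin{equation}\label{lift}
\xi^{\zeta+\alpha}=\xi^\zeta-\xi(\alpha)\delta .
\end{equation}

Throughout the paper we set
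\begin{equation}\label{ur}
u=1+x^2y, \qquad r=xu, \qquad \gamma=\frac{6x}{u}, \qquad Z=z+\gamma .
\end{equation}
Since $x=r/u$ and $y=u^2(u-1)/r^2$, one has $\cO(V_r)=\CC[r^{\pm1},u^{\pm1}]$. The function $Z$ is a fibre coordinate on $G_r$.

\begin{theorem}\label{thm.sl2}
There is an algebra map $\psi:\cD(V_x)\to\cD(V_r)$ with $\psi(x)=r$, such that the algebra map
\begin{equation}\label{Psi}
\Psi:\cD(G_x)\to\cD(G_r), \qquad d^z\mapsto\psi(d)^Z, \quad z\mapsto Z, \quad \delta\mapsto\delta,
\end{equation}
sends $\cD(G)$ into $\cD(G)$.
\end{theorem}

The proof takes up the rest of this section. Both $\psi$ and the conjugation which controls its poles are derived from the polynomial
$$
F(u,S,\tau)=u(S-\tau^2)+3(S^2+S)\tau-(2S+1)\tau^3+\tfrac35\tau^5 .
$$
In terms of $p=S-\tau^2$, its partial derivatives are
\begin{equation}\label{dF}
F_u=p, \qquad F_\tau=3p(p+1)-2u\tau, \qquad F_S=u+3(2p+1)\tau+4\tau^3 .
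\end{equation}

\subsection{Formal coordinates along the divisor $r=0$}
Let $\hA\subset\hO$ be the $r$-adic completions of $\cO(V_y)=\CC[x,y^{\pm1}]$ and $\cO(G_y)=\CC[x,y^{\pm1},z']$, and put $L=\hO[r^{-1}]$. The element $r$ is not a zero divisor in $\hO$, and $\cO(G_{ry})$ embeds in $L$ by the Krull intersection theorem. The functions $r$ and $y$ have no common zeros on $G$, so $\hO/r^n\hO=\cO(G)/r^n\cO(G)$ for all $n$. Consequently,
\begin{equation}\label{cap}
\cO(G_r)\cap\hO=\cO(G).
\end{equation}

The partial derivatives with respect to $(x,y,z')$ extend by continuity to $\hO$, and then to $L$. We call three elements of $L$ a {\em coordinate system} if their Jacobian with respect to $(x,y,z')$ is invertible in $L$. The $L$-span of the partial derivatives then has a basis dual to these elements, and this basis consists of commuting derivations. For example, $(r,u,Z)$ is a coordinate system. Its dual derivations $\partial_r,\partial_u,\delta$ define a faithful action of $\cD(G_r)$ on $L$, which extends the action on $\cO(G_r)$.

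Let
$$
\Lambda=\CC[[u-1]]\times\CC[[u]]
$$
be the completion of $\CC[u]$ at the ideal generated by $u(u-1)$. As $u(u-1)=rxy$, the inclusion of $\CC[u]$ in $\hA$ extends to a map $\Lambda\to\hA$, by means of which we view elements of $\Lambda$ as elements of $\hA$. The two factors correspond to the two components $x=0$ and $u=0$ of the divisor $r=0$.

By \eqref{dF}, $F_\tau(u,0,\tau)=\tau(3\tau^3-3\tau-2u)$. This polynomial has the root $\tau_0=(0,\theta)\in\Lambda$, where
$$
\theta=1+\tfrac13u+O(u^2), \qquad 3\theta^3-3\theta=2u .
$$
The element $F_{\tau\tau}(u,0,\tau_0)=(-2u,\,6+O(u))$ is invertible, so we can fix $\kappa\in\Lambda^\times$ such that
\begin{equation}\label{kappa}
\kappa^2F_{\tau\tau}(u,0,\tau_0)=-1 .
\end{equation}
Finally, define
$$
t=F_S(u,0,\tau_0)=u+3\tau_0-2\tau_0^3, \qquad v=\frac{t-1}{r^2}.
$$

\begin{lemma}\label{lem.coord}
The element $v$ is a unit of $\hA$, and $Z':=Z+1/(rv)$ belongs to $z'+\hA$. The Jacobian of $(r,v,Z')$ with respect to $(x,y,z')$ is a unit of $\hO$.
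\end{lemma}

\begin{proof}
The equation for $\theta$ gives
\begin{equation}\label{t}
t-1=\Big(u-1,\;-\tfrac12(\theta-1)^2(\theta+2)\Big)=\Big(u-1,\;-\tfrac16u^2+O(u^3)\Big).
\end{equation}
Hence $t-1=u^2(u-1)w$, where $w=(u^{-2},\,\frac16+O(u))\in\Lambda^\times$. Therefore $v=yw$ is a unit of $\hA$.

Next, since $\epsilon=x/(u-1)$ and $1/(rv)=\epsilon/(uw)$,
$$
Z'-z'=\gamma+\frac1{rv}-\epsilon=x\left(\frac6u+\frac1{u-1}\Big(\frac1{uw}-1\Big)\right).
$$
The first component of the expression in the outer brackets is $6/u+1\in\CC[[u-1]]$. Modulo $\CC[[u]]$, the second component is
$$
\frac6u+\frac{6}{u(u-1)}=\frac6{u-1}\in\CC[[u]].
$$
Thus $Z'-z'\in\hA$. The Jacobian in question is now equal to that of $(r,v)$ with respect to $(x,y)$. The Jacobian of $(r,u)$ is $x^2u=r^2/u$, so that of $(r,v)$ is
$$
\frac1u\frac{dt}{du}=\Big(u^{-1},\;-\tfrac13+O(u)\Big)\in\Lambda^\times,
$$
by \eqref{t}.
\end{proof}

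It follows that $(r,v,Z)$ is a coordinate system as well. We denote its dual derivations by $\bar\partial_r,\partial_v,\delta$. The chain rule gives
\begin{equation}\label{chain}
\partial_u=\partial_u(v)\,\partial_v, \qquad \partial_r=\bar\partial_r+\partial_r(v)\,\partial_v .
\end{equation}
Since $r$ and $v$ are invertible in $L$, there is an algebra map
$$
\lambda:\cD(G_{xy})\to\mathrm{End}_\CC(L), \qquad (x,y,z,\partial_x^z,\partial_y^z,\delta)\mapsto(r,v,Z,\bar\partial_r,\partial_v,\delta).
$$
It sends $(x,y,z')$ to $(r,v,Z')$, and hence the derivations dual to the first triple to those dual to the second. These elements and $y^{-1}$ generate $\cD(G_y)$, so Lemma~\ref{lem.coord} implies that
\begin{equation}\label{lambda}
\lambda(d)\,\hO\subseteq\hO, \qquad \mbox{for all } d\in\cD(G_y).
\end{equation}

\subsection{The Gaussian expansion}
Choose a polynomial $g\in\CC[u]$ such that
\begin{equation}\label{g}
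F(u,0,\tau_0)-g\in u^9(u-1)^9\Lambda .
\end{equation}
Let $R=\CC[r^{\pm1},u^{\pm1},\eta,\tau]$, with partial derivatives $\partial_r,\partial_u,\partial_\eta,\partial_\tau$, and set
$$
\Phi=r^{-8}\big(F(u,r^6\eta,\tau)-r^6\eta-g(u)\big)\in R .
$$
Over $\hA[r^{-1}]$ we introduce new variables $\pi$ and $\sigma$ by
$$
\pi=r\eta, \qquad \tau=\tau_0+J\sigma, \qquad \mbox{where}\quad J=r^4\kappa .
$$
We claim that
\begin{equation}\label{taylor}
\Phi=v\eta-\tfrac12\sigma^2+\rho, \qquad \rho\in r\hA[\pi,\sigma].
\end{equation}
Indeed, expand $F$ in powers of $S=r^5\pi$ and $\tau-\tau_0=J\sigma$, with coefficients in $\Lambda$. The constant term of $\Phi$ lies in $r\hA$ by \eqref{g}. The linear terms add up to $v\eta$, by the definitions of $\tau_0$ and $v$. The term in $\sigma^2$ is $-\frac12\sigma^2$ by \eqref{kappa}. Any other monomial $\pi^i\sigma^j$ has its coefficient in $r^{5i+4j-8}\hA$, and $5i+4j\geq9$.

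Write $\hA\langle\pi\rangle$ and $\hA\langle\pi,\sigma\rangle$ for the $r$-adic completions of the polynomial algebras, and put $\Sigma=\hA\langle\pi\rangle[r^{-1}]$. The derivations $\partial_r,\partial_u,\partial_\eta$ extend continuously to $\Sigma$, because each of them preserves $\hA[\pi]$ after multiplication by a power of $r$. Let
$$
\EE:\hA\langle\pi,\sigma\rangle[r^{-1}]\to\Sigma, \qquad \EE(\sigma^{2n})=(2n-1)!!, \quad \EE(\sigma^{2n+1})=0,
$$
be the continuous $\Sigma$-linear map given by the Gaussian moments. It vanishes on the image of $\partial_\sigma-\sigma$. By \eqref{taylor}, the series $e^\rho$ converges in $\hA\langle\pi,\sigma\rangle$, and we define
$$
\langle a\rangle=J\,\EE(ae^\rho)\in\Sigma, \qquad a\in R .
$$
This map is linear over $\CC[r^{\pm1},u^{\pm1},\eta]$. One may think of $e^{v\eta}\langle a\rangle$ as the stationary phase expansion of $\int ae^\Phi d\tau$, but only the following identities are needed.

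\begin{lemma}\label{lem.gauss}
For all $a\in R$ and $\partial\in\{\partial_r,\partial_u,\partial_\eta\}$,
\begin{subequations}
\begin{gather}
\langle\partial_\tau(a)+a\,\partial_\tau(\Phi)\rangle=0, \label{parts}\\
\partial\langle a\rangle+\partial(v\eta)\langle a\rangle=\langle\partial(a)+a\,\partial(\Phi)\rangle . \label{under}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
The definition of $\langle a\rangle$ makes sense for all $a\in\hA[r^{-1}][\eta,\tau]$, and we work in this generality. Since $J\partial_\tau=\partial_\sigma$ and $\partial_\sigma(\Phi)=\partial_\sigma(\rho)-\sigma$, the left hand side of \eqref{parts} is $\EE\big((\partial_\sigma-\sigma)(ae^\rho)\big)=0$.

Let $\tilde\partial$ be the extension of $\partial$ from $\Sigma$ which kills $\sigma$ instead of $\tau$. It commutes with $\EE$. On polynomials, $\tilde\partial=\partial+\beta\partial_\tau$, where $\beta=\partial(\tau_0)+\partial(J)\sigma$. Note that $\partial_\tau(\beta)=\partial(J)/J$ and $\tilde\partial(\Phi)=\partial(v\eta)+\tilde\partial(\rho)$. The left hand side of \eqref{under} is therefore
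\begin{multline*}
\big\langle\partial_\tau(\beta)a+\tilde\partial(a)+a\,\tilde\partial(\Phi)\big\rangle\\
=\big\langle\partial(a)+a\,\partial(\Phi)\big\rangle+\big\langle\partial_\tau(\beta a)+\beta a\,\partial_\tau(\Phi)\big\rangle ,
\end{multline*}
and the last term vanishes by \eqref{parts}.
\end{proof}

\subsection{The intertwining operator}
The derivation $r\partial_v=\lambda(x\partial_y^z)$ commutes with $r$. It preserves $\hO$ by \eqref{lambda}, since $x\partial_y^z=x\partial_y^{z'}-y^{-2}\delta\in\cD(G_y)$. Thus every $k=\sum_nk_n\pi^n\in\Sigma$ defines a continuous operator on $L$,
$$
\Op(k)=\sum_nk_n(r\partial_v)^n ,
$$
which commutes with $r$, $Z$ and $\delta$. The following equalities of operators hold:
\begin{subequations}\label{op}
\begin{gather}
\Op(k)\,\partial_v=\Op(\eta k), \qquad \Op(k)\,v=\Op\big(\partial_\eta(k)+vk\big), \label{op1}\\
\partial_u\Op(k)=\Op\big(\partial_u(k)+\partial_u(v\eta)k\big), \label{op2}\\
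\partial_r\Op(k)=\Op\big(\partial_r(k)+\partial_r(v\eta)k\big)+\Op(k)\,\bar\partial_r . \label{op3}
\end{gather}
\end{subequations}
For $k\in\hA[r^{-1}]\eta^n$ they follow from the Leibniz rule and \eqref{chain}, and for a general $k$ they follow by continuity.

\begin{proof}[Proof of Theorem~\ref{thm.sl2}]
For $a\in R$, put $[a]=r^{-4}\Op\langle a\rangle$, and let $K=[1]$. Since
$$
r^{-4}\langle1\rangle=\kappa\,\EE(e^\rho)\in\kappa+r\hA\langle\pi\rangle,
$$
we can write $K=\kappa(1+rK_1)$, where $K_1$ preserves $\hO$ and commutes with $r$. The geometric series shows that $K$ is bijective on $\hO$, and hence on $L$.

We first show that, for every $a\in R$,
\begin{equation}\label{cyclic}
[a]=Q_aK, \qquad \mbox{for some } Q_a\in\cD(V_r)^Z .
\end{equation}
Set $p=r^6\eta-\tau^2$ and $P=r^8\partial_u+g'(u)\in\cD(V_r)^Z$. By \eqref{dF},
$$
r^8\partial_u(\Phi)=p-g'(u), \qquad r^8\partial_\tau(\Phi)=3p(p+1)-2u\tau .
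$$
The first of these, combined with \eqref{under} and \eqref{op2}, yields $P[p^i\tau^j]=[p^{i+1}\tau^j]$. The second, combined with \eqref{parts} for $a=\tau^j$, then yields
$$
2u[\tau^{j+1}]=3P(P+1)[\tau^j]+jr^8[\tau^{j-1}] ,
$$
where the last term is absent if $j=0$. Therefore $[p^i\tau^j]=P^iH_jK$, where the $H_j\in\cD(V_r)^Z$ are defined recursively by $H_{-1}=0$, $H_0=1$ and
\begin{equation}\label{H}
H_{j+1}=\frac1{2u}\big(3P(P+1)H_j+jr^8H_{j-1}\big).
\end{equation}
The monomials $p^i\tau^j$ span $R$ over $\CC[r^{\pm1},u^{\pm1}]$, so \eqref{cyclic} follows.

Now consider the algebra map $\Psi:d\mapsto K\lambda(d)K^{-1}$ from $\cD(G_x)$ to $\mathrm{End}_\CC(L)$. As $K$ commutes with $r$, $Z$ and $\delta$, this map sends $x$ to $r$, $z$ to $Z$ and $\delta$ to $\delta$. Equations \eqref{op1}, \eqref{op3} and \eqref{under} give
$$
K\partial_v=[\eta], \qquad Kv=[\partial_\eta(\Phi)], \qquad K\bar\partial_r=(\partial_r+4r^{-1})K-[\partial_r(\Phi)],
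$$
and so, by \eqref{cyclic},
$$
\Psi(\partial_y^z)=Q_\eta, \qquad \Psi(y)=Q_{\partial_\eta(\Phi)}, \qquad \Psi(\partial_x^z)=\partial_r+4r^{-1}-Q_{\partial_r(\Phi)} .
$$
All three operators lie in $\cD(V_r)^Z$. Since $\cD(G_r)$ acts faithfully on $L$, the map $\Psi$ has the form \eqref{Psi}, for an algebra map $\psi$ with $\psi(x)=r$.

It remains to take $d\in\cD(G)$. The operator $\Psi(d)=K\lambda(d)K^{-1}$ preserves $\hO$ by \eqref{lambda}. Being an element of $\cD(G_r)$, it also preserves $\cO(G_r)$, and hence it preserves $\cO(G)$ by \eqref{cap}. A differential operator on $G_r$ that preserves $\cO(G)$ restricts to a differential operator on $\cO(G)$, of which it is the unique extension. Thus $\Psi(d)\in\cD(G)$.
\end{proof}

\begin{remark}
By \eqref{dF} and \eqref{H},
$$
\Psi(\partial_y^z)=r^{-6}(P+H_2), \qquad \Psi(y)=r^{-2}\big(u-1+3(2P+1)H_1+4H_3\big).
$$
These operators have orders $4$ and $6$, and $\Psi(\partial_x^z)$ has order $10$. The same orders occur in Kiselev's endomorphism of $A_2$, as described in \cite{KupKha}, and we claim no novelty for a Weyl pair of this shape. The point of Theorem~\ref{thm.sl2} is the regularity on $G$.
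\end{remark}

\section{Algebras with an inner action of $\fsl_2\ltimes\CC^2$}\label{sec.inner}
Let $\fs=\fsl_2\ltimes\CC^2$ be the Lie algebra spanned by a standard triple $e,h,f$ and two commuting elements $x,y$, with
\begin{gather*}
[h,x]=x, \qquad [h,y]=-y, \\
[e,y]=x, \qquad [f,x]=y, \qquad [e,x]=[f,y]=0 .
\end{gather*}
Here we transport the endomorphism $\Psi$ to the following class of algebras.

\begin{definition}
An {\em $\fs$-algebra} is a non-zero associative algebra $B$ together with a Lie algebra map $\fs\to B$, such that the adjoint action of $\fs$ on $B$ is locally finite and the image of $x$ is neither a left nor a right zero divisor.
\end{definition}

We use the same letters for elements of $\fs$ and for their images in $B$. Local finiteness implies that $\ad h$ is diagonalisable with integer eigenvalues. The operators $\ad e$, $\ad f$, $\ad x$, $\ad y$ shift these eigenvalues, so they are locally nilpotent. Sums and products of commuting locally $\ad$-nilpotent elements are locally $\ad$-nilpotent, and so are inverses of such elements. In particular, every $c\in\CC[x,y]$ is locally $\ad$-nilpotent. Its powers therefore form a left and right Ore set, and we write $B_c$ for the localisation.

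\subsection{Local triviality}
Consider the following elements of $B_x$:
$$
\partial_y=x^{-1}e, \qquad \vartheta=h+y\partial_y, \qquad \partial_x=x^{-1}\vartheta .
$$
They satisfy $[\partial_y,y]=1$ and $[\vartheta,x]=x$, while $x$ and $\vartheta$ commute with $y$ and $\partial_y$. This defines an algebra map $\cD(V_x)\to B_x$. Let $B'$ be the centraliser of its image, and set
$$
\Delta=x^2f-xyh-y^2e .
$$
The defining relations of $\fs$ show that $\Delta$ is central in $U(\fs)$, so $\Delta\in B'$.

\begin{lemma}\label{lem.split}
Multiplication is an isomorphism $\cD(V_x)\ot B'\cong B_x$. The operator $\ad\Delta$ is locally nilpotent on $B_x$.
\end{lemma}

\begin{proof}
The map is injective, as $\cD(V_x)$ is simple with centre $\CC$. To prove that it is onto, recall that if $\partial$ is a locally nilpotent derivation of an algebra $C$ and $\partial(s)=1$, then $C=\sum_ns^n\ker\partial$. This follows by induction, since $\partial^{n+1}(b)=0$ implies $\partial^n\big(b-s^n\partial^n(b)/n!\big)=0$.

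Apply this first to $\ad\partial_y$ on $B_x$, with $s=y$, and then to $-\ad y$ on the centraliser of $\partial_y$, with $s=\partial_y$. We find that $B_x$ is generated by $y$, $\partial_y$ and their common centraliser $C$. On $C$ the operator $\ad\vartheta$ coincides with $\ad h$, so $C=\bigoplus_{n\in\ZZ}x^nC_0$, where $C_0$ is the centraliser of $\vartheta$ in $C$. The automorphism
$$
b\mapsto x^{-1}bx=b-x^{-1}[x,b]
$$
of $C_0$ is locally unipotent and sends $\vartheta$ to $\vartheta+1$. Its logarithm is a locally nilpotent derivation with kernel $B'$, which sends $\vartheta$ to $1$. Hence $C_0=\sum_n\vartheta^nB'$, and surjectivity follows.

For the second statement, let $U$ be the image of $U(\fs)$ in $B$, and let $W\neq0$ be a finite-dimensional $\ad\fs$-stable subspace of $B$. Then $UW=WU$, and $\ad\Delta$ is $U$-linear. We show that $\ad\Delta$ is nilpotent on $UW$, by induction on $\dim W$. The subspace $W'=[x,W]+[y,W]$ is $\ad\fs$-stable. It is smaller than $W$, because $\ad x$ and $\ad y$ commute and are nilpotent on $W$. For $b\in W$,
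$$
[\Delta,b]\equiv x^2[f,b]-xy[h,b]-y^2[e,b] \pmod{UW'} .
$$
The right hand side is given by the action on $\CC[x,y]\ot W$ of the matrix
$$
\begin{pmatrix}-xy&-y^2\\ x^2&xy\end{pmatrix}\in\fsl_2(\CC[x,y]).
$$
This matrix is nilpotent, so it acts nilpotently. Therefore some power of $\ad\Delta$ maps $UW$ into $UW'$, and the inductive assumption applies. Since $\Delta$ commutes with $x$, local nilpotence passes from $B$ to $B_x$.
\end{proof}

By Lemma~\ref{lem.split}, no non-zero $c\in\CC[x,y]$ is a zero divisor in $B$, and $B_c=\cD(V_c)\ot B'$ whenever $x$ divides $c$. Furthermore, any $\alpha\in\cO(V_c)$ defines an automorphism
$$
T_\alpha=\exp\ad(\alpha\Delta)
$$
of $\cD(V_c)\ot B'$. It fixes functions, and it sends a vector field $\xi$ to $\xi-\xi(\alpha)\Delta$. The next lemma says that the two charts of $B$ are glued by the same function $\epsilon=1/(xy)$ as the two charts of $G$.

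\begin{lemma}\label{lem.glue}
As a subalgebra of $B_{xy}=\cD(V_{xy})\ot B'$, the algebra $B_y$ is equal to $T_\epsilon\big(\cD(V_y)\ot B'\big)$.
\end{lemma}

\begin{proof}
The assignment $(x,y,e,f,h)\mapsto(y,x,f,e,-h)$ is an automorphism of $\fs$. Hence Lemma~\ref{lem.split} also gives $B_y=\cD''\ot B''$, where $\cD''\cong\cD(V_y)$ is generated by $x$, $y^{\pm1}$ and
$$
\partial_x''=y^{-1}f, \qquad \partial_y''=y^{-1}(x\partial_x''-h),
$$
and $B''$ is the centraliser of $\cD''$. Inverting $x$ in this decomposition, we see that $B''$ is also the centraliser of $\cD''$ in $B_{xy}$. Now $h=x\partial_x-y\partial_y$ and $f=y\partial_x+x^{-2}\Delta$, so
$$
\partial_x''=\partial_x+\frac{\Delta}{x^2y}=T_\epsilon(\partial_x), \qquad \partial_y''=\partial_y+\frac{\Delta}{xy^2}=T_\epsilon(\partial_y).
$$
Thus $\cD''=T_\epsilon(\cD(V_y))$, and taking centralisers in $B_{xy}$ we obtain $B''=T_\epsilon(B')$.
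\end{proof}

\subsection{Hamiltonian reduction}
With $\psi$ as in Theorem~\ref{thm.sl2} and $\gamma$ as in \eqref{ur}, define the algebra map
\begin{equation}\label{phi}
\phi_B=T_\gamma\circ(\psi\ot\id):\; B_x\longrightarrow B_r .
\end{equation}
It is natural in $B$. Indeed, a homomorphism of $\fs$-algebras, i.e.\ an algebra map compatible with the maps from $\fs$, extends to the localisations, respects the decomposition in Lemma~\ref{lem.split}, and preserves $\Delta$.

\begin{proposition}\label{prop.red}
The map $\phi_B$ sends $B_x\cap B_y$ into itself.
\end{proposition}

\begin{proof}
For $c\in\{1,x,y,xy,r\}$, let
\begin{gather*}
\cE_c=\cD(G_c)\ot B', \qquad \mu=\delta\ot1-1\ot\Delta,\\
M_c=\cE_c/\cE_c\mu, \qquad N_c=\{m\in M_c\;|\;\mu m=0\}.
\end{gather*}
The space $N_c$ is the idealiser of $\cE_c\mu$ divided by $\cE_c\mu$, so it is an algebra.

Suppose that $c\neq1$, and let $\zeta$ be a fibre coordinate on $G_c$. Then $\cE_c/\cE_c\delta=\cD(V_c)^\zeta\ot\CC[\zeta]\ot B'$, on which $\delta$ acts as $d/d\zeta$. The automorphism $\exp\ad(\zeta\Delta)$ of $\cE_c$ sends $\delta$ to $\mu$. Consequently, there is an isomorphism of algebras
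$$
j_\zeta:\cD(V_c)\ot B'\to N_c, \qquad d\ot b\mapsto\exp\ad(\zeta\Delta)(d^\zeta\ot b)+\cE_c\mu .
$$
For $\alpha\in\cO(V_c)$,
\begin{equation}\label{j}
j_{\zeta+\alpha}=j_\zeta\circ T_\alpha .
\end{equation}
On functions and on $B'$ this is immediate. On vector fields it follows from \eqref{lift}, since $\xi(\alpha)(\delta-\Delta)\in\cE_c\mu$.

As a left $\cO(G)$-module, $M_c$ is the localisation of $M_1$ at $c$. The affine variety $G$ is covered by $G_x$ and $G_y$, so $M_1$ is the pullback of $M_x\to M_{xy}\leftarrow M_y$. All these maps commute with the action of $\mu$, hence $N_1$ is the pullback of $N_x\to N_{xy}\leftarrow N_y$. The maps $j_z$ identify $N_x\to N_{xy}$ with the inclusion $B_x\subset B_{xy}$. Since $z'=z+\epsilon$, equation \eqref{j} and Lemma~\ref{lem.glue} identify $N_y\to N_{xy}$ with the inclusion $B_y\subset B_{xy}$. We conclude that the image of $N_1$ in $N_x$, and hence also in $N_r$, is $j_z(B_x\cap B_y)$.

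The map $\Psi\ot\id:\cE_x\to\cE_r$ fixes $\mu$, so it induces a map $\bar\Psi:N_x\to N_r$. By Theorem~\ref{thm.sl2}, $\Psi\ot\id$ preserves $\cE_1$. Therefore $\bar\Psi$ sends the image of $N_1$ in $N_x$ into the image of $N_1$ in $N_r$. Finally, \eqref{Psi} and \eqref{j} give
$$
\bar\Psi\circ j_z=j_{z+\gamma}\circ(\psi\ot\id)=j_z\circ\phi_B ,
$$
and the assertion follows.
\end{proof}

\subsection{Failure of the Dixmier property}
In general $B$ can be smaller than $B_x\cap B_y$. This is dealt with by presenting $B$ as a quotient of an $\fs$-algebra for which the two are equal.

\begin{theorem}\label{thm.main}
For every $\fs$-algebra $B$, the map $\phi_B$ restricts to an injective endomorphism of $B$ which is not surjective. This endomorphism sends $x$ to $x(1+x^2y)$, fixes every element that commutes with $\fs$, and is natural with respect to homomorphisms of $\fs$-algebras.
\end{theorem}

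\begin{proof}
Let $\tilde B=B\ot U(\fs)$, with $\fs$ mapped diagonally, $s\mapsto s\ot1+1\ot s$. The adjoint action is locally finite. Filter $\tilde B$ by the degree in the second factor. The associated graded algebra is $B\ot S(\fs)$, and the symbols of the images of $x$ and $y$ are $1\ot x$ and $1\ot y$. Hence $\tilde B$ is free as a left and as a right $\CC[x,y]$-module. It follows that $\tilde B$ is an $\fs$-algebra and that $\tilde B_x\cap\tilde B_y=\tilde B$. By Proposition~\ref{prop.red}, $\phi_{\tilde B}$ preserves $\tilde B$. The counit of $U(\fs)$ gives a surjective homomorphism of $\fs$-algebras $\tilde B\to B$, so $\phi_B(B)\subseteq B$ by naturality.

Formula \eqref{phi} shows that $\phi_B(x)=r$. An element that commutes with $\fs$ lies in $B'$ and commutes with $\Delta$, so it is fixed. Since $\cD(V_x)$ is simple, $\psi$ is injective, and then so is $\phi_B$.

Suppose that $\phi_B(B)=B$. As $\phi_B(x^{-1})=r^{-1}$, the map \eqref{phi} is then onto. Since $B'\neq0$, this means that $\psi:\cD(V_x)\to\cD(V_r)$ is an isomorphism. Invertible differential operators have order zero, so the units of $\cD(V_x)$ are the non-zero scalar multiples of the powers of $x$. All units of $\cD(V_r)$ must therefore be scalar multiples of powers of $r$. The unit $x=r/u$ is not of this form, which is a contradiction.
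\end{proof}

\section{Enveloping algebras and their primitive quotients}\label{sec.env}
It remains to recognise the algebras of the Introduction as $\fs$-algebras. The matrices
$$
e=E_{12}, \quad f=E_{21}, \quad h=E_{11}-E_{22}, \quad x=E_{13}, \quad y=E_{23}
$$
span a copy of $\fs$ in $\fsl_3$. In turn, every simple Lie algebra other than $\fsl_2$ and $\fsp_4$ contains $\fsl_3$. In rank at least three one takes two nodes of the Dynkin diagram joined by a simple edge, and in type $G_2$ one takes the long roots.

\begin{theorem}\label{thm.env}
Let $\fg$ be a finite-dimensional Lie algebra with a simple subalgebra $\fk$ that is isomorphic to neither $\fsl_2$ nor $\fsp_4$. There is an endomorphism $\phi$ of $U(\fg)$ with the following properties.
\begin{enumerate}
\item It is injective, it is the identity on the centre, and it is not surjective.
\item If $I$ is a prime ideal of $U(\fg)$ such that $I\cap U(\fk)$ has infinite codimension in $U(\fk)$, then $\phi(I)\subseteq I$, and the induced endomorphism of $U(\fg)/I$ is injective and not surjective.
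\end{enumerate}
In particular, if $\fg$ is simple and different from $\fsl_2$ and $\fsp_4$, then neither $U(\fg)$ nor any of its infinite-dimensional primitive quotients has the Dixmier property.
\end{theorem}

\begin{proof}
Fix a copy of $\fs$ in $\fk$. The algebra $U(\fg)$ is a domain on which the adjoint action is locally finite, so it is an $\fs$-algebra. Statement (1) holds for $\phi=\phi_{U(\fg)}$, by Theorem~\ref{thm.main}. Statement (2) follows from the same theorem, including naturality, once we show that $x$ is not a zero divisor in $B=U(\fg)/I$.

First, $x$ is not nilpotent in $B$. Otherwise it would lie in the radical of the ideal $\gr(I\cap U(\fk))$ of $S(\fk)$. This radical is stable under the adjoint group of the simple Lie algebra $\fk$, so it would contain $\fk$. The ideal $I\cap U(\fk)$ would then have finite codimension.

Now let $Y$ be the set of all $b\in B$ such that $x^nb=0$ for some $n$. It is a right ideal, and it is a left ideal because $\ad x$ is locally nilpotent. As $B$ is Noetherian, $Y$ is finitely generated as a right ideal, so $x^nY=0$ for a single $n$. Since $B$ is prime and $x^n\neq0$, we obtain $Y=0$. The argument on the other side is symmetric.

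For the last assertion take $\fk=\fg$, and recall that primitive ideals are prime.
\end{proof}

When $\fg=\fk$ and $I$ is a maximal ideal of infinite codimension, $U(\fg)/I$ is a simple Noetherian algebra with an endomorphism that is not an automorphism. This is the direct counterpart of a counterexample to the Dixmier conjecture. Theorem~\ref{thm.main} has a geometric consequence too.

\begin{proposition}
Let $X$ be a smooth irreducible variety with a non-trivial algebraic action of $SL_3$. The algebra $\cD(X)$ of global differential operators does not have the Dixmier property.
\end{proposition}

\begin{proof}
The algebra $\cD(X)$ is a domain. The group acts on it rationally, and the differential of this action is the commutator with the corresponding vector fields. The map $\fsl_3\to\cD(X)$ is non-zero, hence injective. Thus $\cD(X)$ is an $\fs$-algebra, and Theorem~\ref{thm.main} applies.
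\end{proof}

This covers the projective spaces $\mathbb P^n$ for $n\geq2$ and, more generally, all flag varieties of positive dimension of the simple Lie algebras in Theorem~\ref{thm.env}. The Weyl algebra $A_2=\cD(V)$ is also an $\fs$-algebra, with $e=x\partial_y$, $f=y\partial_x$ and $\Delta=0$. In this case Theorem~\ref{thm.main} reduces to the known failure of the Dixmier conjecture in rank two.

Neither $\fsl_2$ nor $\fsp_4$ contains a copy of $\fs$, and our results say nothing about their enveloping algebras. In rank at least two, $\fsp_4$ is thus the only simple Lie algebra for which the question is left open.

\end{document}
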